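\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\KK{{\mathbb K}}
\newcommand\Zset{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\OO{{\mathcal O}}
\newcommand\HH{{\mathcal H}}
\newcommand\de{\delta}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\sig{\sigma}
\newcommand\bde{{\boldsymbol\delta}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\gfrak{{\mathfrak g}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Fract{Fract}
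\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\height{ht}
\DeclareMathOperator\GK{GKdim}

\begin{document}

\title{Catenarity in quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every quantum homogeneous space of a generic quantum semisimple group is catenary and satisfies Tauvel's height formula. Its torus-invariant prime quotients are maximal orders, and its comparable primes are separated by invertible ideals. Catenarity and the height formula hold, more generally, in each stratum of the prime spectrum of an arbitrary noetherian algebra with a rational action of $U_q(\gfrak)$. No presentation, homological condition or supply of normal elements is assumed. The normal elements and the homological properties needed for Gabber's method are produced from the action, in an auxiliary algebra.
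\end{abstract}

\maketitle

\section{Introduction}

This paper concerns chains of prime ideals in algebras with quantum group symmetry. A ring is \emph{catenary} if, for any primes $P\subsetneq Q$, the saturated chains of primes from $P$ to $Q$ share one length. We prove that all quantum homogeneous spaces have this property, and that the reason lies in the symmetry alone.
\medskip

Coordinate rings of affine varieties are catenary, and it is a long-standing conjecture that their standard quantizations are too. It has been confirmed one family at a time: for quantum affine spaces and quantum $GL_n$ \cite{GLen}, quantum matrices \cite{Ca2}, quantum semisimple groups \cite{GZ,Yak2}, quantum Grassmannians \cite{LLR2} and quantum Schubert cells \cite{Yak1}. Goodearl and Launois \cite{GLa} then treated all quantum nilpotent algebras at once. Their theorem applies to algebras presented as iterated skew polynomial rings. Most quantized coordinate rings of homogeneous varieties come with no such presentation, and we know of no earlier general result for them. Some hypothesis is needed, since Ebrahim found that the $2\times2$ reflection equation algebra is not catenary \cite[Proposition 64]{Eb}.
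\medskip

The known proofs rest on Gabber's argument for enveloping algebras of solvable Lie algebras, as axiomatized in \cite{GLen,YZ}. It also gives \emph{Tauvel's height formula}
$$
\height(P)+\GK(A/P)=\GK(A)\qquad (P\in\Spec A).
$$
The argument has two inputs. One is a set of homological conditions. The other is \emph{normal separation}: whenever $P\subsetneq Q$ are primes, $Q/P$ contains a nonzero normal element of $A/P$. The problem of finding axioms which force such elements to exist was raised in the introduction to \cite{G2}. We show that a quantum group action supplies both inputs, after passage to a larger algebra with the same intervals of primes.

\subsection{Quantum homogeneous spaces}
Let $G$ be a simply connected semisimple group with Lie algebra $\gfrak$. Let $\KK$ be a field of characteristic zero, let $q\in\KK^*$ be a non-root of unity, and write $U:=U_q(\gfrak)$, with the conventions of \cite{Jan}. A \emph{rational $U$-algebra} is a $U$-module algebra $A$ which is a sum of finite dimensional modules of type $1$, that is, a right $\OO_q(G)$-comodule algebra. It is graded by the weight lattice. It is \emph{$U$-simple} if $0$ is its only proper $U$-stable ideal.

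\begin{definition}
A \emph{quantum homogeneous space} is a right coideal subalgebra $A$ of $\OO_q(G)$ over which $\OO_q(G)$ is faithfully flat on both sides.
\end{definition}

By \cite{MS}, examples arise as the invariants of any coideal subalgebra of $U$ which acts semisimply on the finite dimensional $U$-modules. They include $\OO_q(G)$ itself, the quantum flag manifolds and Stiefel manifolds, and the compact quantum symmetric spaces.

A quantum homogeneous space $A$ is noetherian, by descent from $\OO_q(G)$ \cite[Chapter I.8]{BG}. It is also $U$-simple: if $I\ne0$ is a $U$-stable ideal, the Hopf submodule $I\OO_q(G)$ is all of $\OO_q(G)$, whence $I=A$. These are the only two properties we use.

\begin{theorem}\label{homog}
Let $A$ be a quantum homogeneous space or, more generally, any noetherian $U$-simple rational $U$-algebra.

{\rm(a)} $\Spec A$ is catenary, and Tauvel's height formula holds in $A$ and in each of its prime quotients.

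{\rm(b)} $A/P$ is a maximal order for every graded prime $P$.

{\rm(c)} If $P\subsetneq Q$ are primes, then $Q/P$ contains an invertible ideal of $A/P$. In particular, $A$ satisfies the strong second layer condition.
\end{theorem}

For any rational $U$-algebra, write $(P:U)$ for the largest $U$-stable ideal inside a prime $P$. The fibres of $P\mapsto(P:U)$ are the \emph{$U$-strata} of the prime spectrum. The corresponding strata for tori, algebraic groups and cocommutative Hopf algebras are studied in \cite{GLet,Lor,LNY} by reduction to commutative spectra. Our main theorem concerns the quantum strata.

\begin{theorem}\label{strata}
Let $A$ be any noetherian rational $U$-algebra, and let $P\subsetneq Q$ be primes of $A$ with $(P:U)=(Q:U)$. Then all saturated chains of primes from $P$ to $Q$ have the same finite length, and
$$
\GK(A/P)=\GK(A/Q)+\height(Q/P).
$$
\end{theorem}

Here $A$ need not be affine or a domain, and the dimensions may be infinite. The restriction to a single stratum cannot be dropped, because Ebrahim's example is a noetherian rational $U_q(\mathfrak{sl}_2)$-algebra.

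\subsection{Admissible derivations}
Both theorems come from a result in which no quantum group appears. Let $\KK$ now be any field containing a non-root of unity $q\neq 0$. Let $A$ be a $\KK$-algebra graded by $\Lambda=\Zset^r$. The torus $\HH:=\operatorname{Hom}(\Lambda,\KK^*)$ acts on $A$, and the $\HH$-stable subspaces are the graded ones. We write $(P:\HH)$ for the largest graded ideal inside $P$.

\begin{definition}
An \emph{admissible derivation} of $A$ is a locally nilpotent $(h\cdot)$-derivation $\de$, homogeneous of degree $\al$, where $h\in\HH$ and $\al\in\Lambda$ are such that $h(\al)$ is not a root of unity. For a sequence $\bde=(\de_1,\dots,\de_n)$ of these and a graded ideal $I$, set
$$
(I:\bde):=\{a\in A\mid \de_n^{m_n}\cdots\de_1^{m_1}(a)\in I\ \text{ for all } m_1,\dots,m_n\ge0\}.
$$
\end{definition}

No relations among the $\de_i$ are required. Recall that the grade of a module $M$ over a ring $B$ is $j(M):=\inf\{i\mid\Ext^i_B(M,B)\ne0\}$. We call $B$ \emph{grade-symmetric} if $I/I'$ has equal left and right grades for all ideals $I\supseteq I'$.

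\begin{theorem}\label{local}
Let $A$ be a prime noetherian $\Lambda$-graded algebra and $\bde$ a finite sequence of admissible derivations. Set
$$
\Omega:=\{P\in\Spec A\mid((P:\HH):\bde)=0\}.
$$
There exist a central simple quantum torus $\TT$ and an Ore localization $L=(A\otimes\TT)S^{-1}$ such that

{\rm(a)} $P\otimes\TT$ is disjoint from $S$ for all $P\in\Omega$.

{\rm(b)} $L/PL$ is a maximal order for all graded $P\in\Omega$.

{\rm(c)} $\Spec L$ has normal separation.

{\rm(d)} $L$ is noetherian, Auslander-regular and grade-symmetric.
\end{theorem}

The construction starts at the graded quotient ring of $A$, where only the zero graded prime remains. Each derivation is then used to form a skew polynomial extension, in which more graded primes of $A$ reappear. The induction step of \cite{GLa} is not available here, because localization destroys local nilpotence and because our primes need not be completely prime. Sections \ref{primes} and \ref{normal} give a replacement, which carries the maximal order property along with normal separation. The algebra $L$ is built in Section \ref{construction}, and the theorems are proved in Section \ref{proofs}.

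Several ideas are borrowed. The map $\rho$ below is the inverse of Cauchon's deleting derivations map \cite{Ca1}, and its iterates are versions of Feigin's homomorphism (see \cite{Ber}). Our normal elements are modelled on those of \cite{LLR,GLa}. Proving normality downward from the open stratum is familiar for orbit closures in flag varieties (see \cite{Bri}).

\subsection{Notation and conventions}\label{conv}
Algebras, automorphisms and skew derivations are over $\KK$, and $\de(ab)=\sig(a)\de(b)+\de(a)b$ for a $\sig$-derivation $\de$. The terms noetherian and Ore are two-sided, and graded means $\Lambda$-graded. If $P$ is prime then so is $(P:\HH)$; hence primes minimal over a graded ideal are graded.

A \emph{graded localization} of a noetherian graded algebra $B$ is an algebra $BS^{-1}$, where $S$ is an Ore set of homogeneous regular elements. A prime of $B$ \emph{survives} if it is disjoint from $S$, in which case $S$ is regular modulo that prime. Extension and contraction match the surviving primes with the primes of $BS^{-1}$, and all ideals of $B$ extend to ideals \cite[Chapter 10]{GW}. Clearly $P$ survives if and only if $(P:\HH)$ does. We need three further observations.
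\begin{enumerate}[(i)]
\item A graded localization of a graded localization of $B$ is a graded localization of $B$. To see this, clear denominators twice.
\item If $B$ is prime, the subalgebra of $\Fract B$ generated by a family of graded localizations is a graded localization of $B$, and of each member of the family. A prime survives in it if it survives in each member. Indeed, the monoid generated by a family of Ore sets is an Ore set.
\item Normal elements remain normal in Ore localizations, and Ore localizations of prime noetherian maximal orders are maximal orders \cite{MaRa}.
\end{enumerate}

\section{Graded primes in skew polynomial extensions}\label{primes}

\subsection{Basic assumptions}\label{basic}
In this section and the next, $C_0$ is a noetherian graded algebra with a graded automorphism $\sig$ and a $\sig$-derivation $\de$ of degree $\al$. We assume that
\begin{itemize}
\item $\de$ is locally nilpotent on $C_0$, and $\de\sig=t\sig\de$ for a non-root of unity $t\in\KK^*$.
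\item Every graded ideal of $C_0$ is $\sig$-stable.
\item $C$ is a graded localization of $C_0$ to which $\sig$ extends as an automorphism.
\end{itemize}
Then $\de$ extends to $C$, usually without being locally nilpotent, and $R:=C[X;\sig,\de]$ is a graded localization of $R_0:=C_0[X;\sig,\de]$ with denominators in $C_0$ \cite[\S1]{G1}. Here $\deg X=\al$. Extend $\sig$ to $R$ by $\sig(X)=t^{-1}X$.

\subsection{Expansion in series}
Put $(n)_t:=1+t+\dots+t^{n-1}$ and $\de^{(n)}:=\de^n/\bigl((1)_t\cdots(n)_t\bigr)$. Let $C((u))$ be the ring of Laurent series $\sum_n u^nc_n$ with $cu=u\sig(c)$. The \emph{order} of a series is the least $n$ with $c_n\ne0$. Set $\deg u=-\al$ and $\sig(u)=tu$.

\begin{lemma}\label{rho}
{\rm(a)} There is an injective homomorphism $\rho:R\to C((u))$, commuting with $\HH$ and $\sig$, such that
$$
\rho(c)=\sum_{n\ge0}u^n\de^{(n)}(c)\quad(c\in C),\qquad \rho(X)=(1-t)^{-1}u^{-1}.
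$$

{\rm(b)} If $b\in C_0$ and $\de^{s+1}(b)=0$, then $u^{-s}b=\rho(f)$ for some $f\in R_0$ of the form $(1-t)^sX^sb+[\text{\rm lower terms}]$.

{\rm(c)} $\rho$ identifies $C_0[u^{\pm1}]$ with the localization of $R_0$ at the powers of $X$.
\end{lemma}

\begin{proof}
(a) Multiplicativity on $C$ is the Leibniz rule
$\de^{(n)}(ab)=\sum_{i+k=n}\sig^k\de^{(i)}(a)\,\de^{(k)}(b)$ of \cite[Lemma 6.2]{G1}. The relations of $R$ are respected because
$$
u^{-1}\rho(c)-\rho(\sig(c))u^{-1}=\sum_{n\ge1}(1-t^n)u^{n-1}\de^{(n)}(c)=(1-t)\rho(\de(c)).
$$
A polynomial of degree $n$ maps to a series of order $-n$, so $\rho$ is injective. Equivariance is checked on generators.

(b) Use induction on $s$ and the identity
$u^{-s}b=u^{-s}\rho(b)-\sum_{n=1}^s u^{-(s-n)}\de^{(n)}(b)$.

(c) Local nilpotence gives $\rho(R_0)\subseteq C_0[u^{\pm1}]$. By (b), each element of $C_0[u^{\pm1}]$ is carried into $\rho(R_0)$ by a high power of $u^{-1}$, on either side.
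\end{proof}

For a graded prime $w$ of $C$, let $\rho_w:R\to(C/w)((u))$ be the reduction of $\rho$, and set $P_w:=\ker\rho_w$. The map $w\mapsto P_w$ preserves inclusions, and
$$
P_w\cap C=(w:\de):=\{c\in C\mid\de^n(c)\in w\text{ for all }n\ge0\}.
$$

\begin{lemma}\label{core}
{\rm(a)} $P_w$ is a $\sig$-stable graded prime of $R$, and $(w:\de)$ is a $\de$-stable graded prime of $C$.

{\rm(b)} $P_w=(w:\de)R$ if and only if $w$ is $\de$-stable.

{\rm(c)} Every graded prime of $R$ contracts to a $\de$-stable graded prime of $C$.
\end{lemma}

\begin{proof}
(a) Only primeness needs proof. Let $I$ be a nonzero ideal of $\rho_w(R)$ or of $\rho_w(C)$. The coefficients of $u^n$ in the elements of $I$ of order at least $n$ form an ideal $I_n$ of $C/w$, and some $I_n$ is nonzero. If $I'$ is a second nonzero ideal and $I'_m\ne0$, then $\sig^m(I_n)I'_m\ne0$, so $II'\ne0$.

(b) If $w$ is $\de$-stable, apply Lemma \ref{rho}(a) to $C/w$. If not, choose $b\in w\cap C_0$ outside $(w:\de)$. The element $f$ of Lemma \ref{rho}(b) lies in $P_w$ but not in $(w:\de)R$.

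(c) Let $P$ be a graded prime of $R$. Then $P\cap C$ is graded and $\de$-stable. By (a), each prime $w$ minimal over it equals $(w:\de)$, so $wR=Rw$ is an ideal. A product of these ideals lies in $P$, and hence one of them does.
\end{proof}

\subsection{The exceptional prime}
Assume that $C$ is prime, and put $F:=\Fract C$. Then $F[X]:=F[X;\sig,\de]$ is an Ore localization of $R$, on which $\HH$ and $\sig$ act. A nonzero $\sig$-stable graded prime of $R$ contracting to $0$ in $C$ will be called \emph{exceptional}. The next lemma adapts \cite[Lemma 3.3]{GLet}.

\begin{lemma}\label{exc}
There is at most one exceptional prime $\Pi$. If it exists, there is an $\HH$-eigenvector $z=X-d$, with $d\in F$, such that
$$
\sig(d)=t^{-1}d,\qquad ze=\sig(e)z\quad(e\in F),\qquad \Pi=zF[X]\cap R.
$$
In particular, $R/\Pi$ is the subring $C[d]$ of $F$ generated by $C$ and $d$.
\end{lemma}

\begin{proof}
Since $F$ is simple, the prime ideal $\Pi F[X]$ contains a unique monic element $f=X^n+cX^{n-1}+\cdots$ of least degree, and $n\ge1$. By minimality, $f$ is an eigenvector for $\HH$ and $\sig$, and $fe=\sig^n(e)f$ for $e\in F$. The coefficients of $X^{n-1}$ give
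$$
(n)_t\,\sig^{n-1}\de(e)+c\,\sig^{n-1}(e)=\sig^n(e)c.
$$
Thus $\de(e)=de-\sig(e)d$, where $d:=-\sig^{1-n}(c)/(n)_t$. Both $\HH$ and $\sig$ scale $c$, and hence $d$, as they scale $X$. So $z:=X-d$ is an eigenvector and $F[X]=F[z;\sig]$.

Now let $\Pi'$ be any exceptional prime, and let $g=\sum_{i\le m}c_iz^i$ be the monic element of least degree in $\Pi'F[X]$. Then $\sig(c_i)=t^{i-m}c_i$ and $zg=\bigl(\sum_i\sig(c_i)z^i\bigr)z$. Suppose $z\notin\Pi'F[X]$. Being normal, $z$ is regular modulo this prime, so $\sum_i\sig(c_i)z^i=g$. This forces $g=z^m$, a contradiction. Hence $\Pi'F[X]$ is the maximal ideal $zF[X]$.
\end{proof}

\section{Normal elements over maximal orders}\label{normal}

\subsection{Maximal orders}
We recall some facts from \cite[\S5.1]{MR} and \cite{MaRa}. Let $C$ be prime noetherian with quotient ring $F$. A \emph{fractional ideal} is a nonzero $C$-subbimodule $\fa$ of $F$, finitely generated on each side. The ring $C$ is a \emph{maximal order} if each of the conditions $y\fa\subseteq\fa$ and $\fa y\subseteq\fa$, for $y\in F$, implies $y\in C$. It suffices to test nonzero ideals $\fa$. In a maximal order,
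$$
\fa^*:=\{y\in F\mid y\fa\subseteq C\}=\{y\in F\mid\fa y\subseteq C\},
$$
and $\fa$ is \emph{reflexive} if $\fa=\fa^{**}$. Under the product $(\fa\fb)^{**}$, the reflexive fractional ideals form a free abelian group on the reflexive primes. These primes have height one. In particular, the prime factors of a graded reflexive ideal are graded.

The following known fact does not depend on \S\ref{basic}.

\begin{lemma}\label{ore}
A skew polynomial ring $C[X;\sig,\de]$ over a prime noetherian maximal order is a maximal order.
\end{lemma}

\begin{proof}
Suppose $yI\subseteq I$ for a nonzero ideal $I$. The ideal $IF[X]$ is generated by a monic normal element, so $y\in F[X]$. The leading coefficients of $I$ form a $\sig$-stable ideal $\fa$ of $C$, and the leading coefficient $e$ of $y$ satisfies $e\fa\subseteq\fa$. Thus $e\in C$. Subtract the leading term of $y$ and repeat. The other side is symmetric.
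\end{proof}

In Lemmas \ref{cases}--\ref{element}, we assume \S\ref{basic} and that $C$ is a prime maximal order. When $\Pi$ exists, set $M:=C+Cd=C+dC$. This is a fractional ideal, and $M^n=\sum_{i\le n}Cd^i=\sum_{i\le n}d^iC$.

\begin{lemma}\label{cases}
One of the following holds.

{\rm(I)} All graded reflexive ideals of $C$ are $\de$-stable. If $\Pi$ exists, then $d\in C$ and $\Pi=Rz$.

{\rm(II)} Exactly one graded reflexive prime $\fp$ of $C$ fails to be $\de$-stable. In this case $\Pi$ exists, $\fp=M^*$, and $\Pi=P_\fp=R\fp z$.
\end{lemma}

\begin{proof}
Suppose first that $\Pi$ exists. Then $\fm:=M^*$ is a graded reflexive ideal of $C$, and $\fm z\subseteq\Pi$. If $bX^n+\cdots\in\Pi$ with $b\ne0$, then $n\ge1$ and $bd^n\in M^{n-1}$. Hence $(bM)M^{n-1}\subseteq M^{n-1}$, and so $b\in\fm$. Subtracting $X^{n-1}\sig^{1-n}(b)z$ lowers the degree. Therefore
\begin{equation}\label{lead}
\Pi=R\fm z,\quad\text{and all leading coefficients of $\Pi$ lie in $\fm$.}
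\end{equation}

Let $w$ be a graded reflexive prime which is not $\de$-stable. Since $w$ has height one, $(w:\de)=0$. By Lemma \ref{core}, $\Pi$ exists and equals $P_w$. Lemma \ref{rho}(b) and \eqref{lead} give $w\cap C_0\subseteq\fm$, whence $w\subseteq\fm$. Conversely, if $b\in\fm$, then $\rho_w(b)u^{-1}=(1-t)\rho_w(bd)$ has nonnegative order, so $b\in w$. Thus $w=\fm$, and (II) holds.

Suppose there is no such $w$. If fractional ideals $\fa$ and $\fb$ are stable under $\sig$ and $\de$, then so are $\fa\fb$ and $\fa^*$, by the product rule. Hence all graded reflexive ideals are $\de$-stable. If $\Pi$ exists, then $\fm^*$ is $\de$-stable and contains $d$, so it contains $\de(d)=(1-t^{-1})d^2$. Thus $\fm M^2\subseteq C$. This gives $\fm M\subseteq\fm$, and so $d\in C$.
\end{proof}

\begin{lemma}\label{section}
In case {\rm(II)}, if $C/\fp$ is a maximal order, then so is $C[d]$.
\end{lemma}

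\begin{proof}
Put $\overline F:=\Fract(C/\fp)$. After $u$ is rescaled by a unit, $\overline F((u))$ becomes a matrix ring over a division ring of skew Laurent series, so it contains $\Fract\overline F[u]$. By Lemma \ref{rho}(c), the ring $(C_0/(\fp\cap C_0))[u^{\pm1}]$ is an Ore localization of $\rho_\fp(R_0)\cong C_0[d]$. Hence $\rho_\fp$ extends to an embedding of $F$ in $\overline F((u))$, which we treat as an inclusion. Then $C[d]\subseteq(C/\fp)((u))$ and $(1-t)d=u^{-1}$. The elements of $C$ have nonnegative order, and those of positive order form $\fp$.

Let $I$ be a nonzero ideal of $C[d]$, and let $y\in F$ satisfy $yI\subseteq I$. Define ideals $I_n$ of $C/\fp$ as in the proof of Lemma \ref{core}(a). Multiplication by $d$ on the two sides shows that $I_{n-1}$ contains $I_n$ and $\sig^{-1}(I_n)$. So for $n\ll0$ the $I_n$ all equal one nonzero $\sig$-stable ideal $\fa$. If $y$ has lowest term $u^me$, then $\sig^n(e)\fa\subseteq\fa$ for $n\ll0$, whence $e\in C/\fp$. When $m<0$, subtracting an element of $d^{-m}C$ raises the order of $y$. We may therefore assume that $y$ has nonnegative order.

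The ideal $\fb:=I\cap C$ is nonzero. As $y\fb$ is a finitely generated right $C$-submodule of $I$, it lies in some $M^n$. Then $y\fb\fp^n\subseteq I\cap C=\fb$. Since the group of reflexive ideals is abelian,
$$
\fb^*y\subseteq(\fb\fp^n)^*=(\fp^n\fb)^*.
$$
Thus $\fb^*y\fp^n\subseteq\fb^*$, and so $y\fp^n\subseteq C$. If $n\ge1$, all elements of $y\fp^n$ have positive order. Hence $(y\fp^{n-1})\fp\subseteq\fp$, which gives $y\fp^{n-1}\subseteq C$. Repeating this, we reach $y\in C$. The case $Iy\subseteq I$ is symmetric.
\end{proof}

\subsection{Some homogeneous normal elements}

\begin{lemma}\label{element}
In case {\rm(II)}, let $a\in C$ be a nonzero homogeneous normal element. Write $aC=(\fp^s\fb)^{**}$, where $s\ge0$ and $\fb$ is a $\de$-stable graded reflexive ideal of $C$.

{\rm(a)} $x:=az^s$ is a homogeneous normal element of $R$, and $x\in\fb R$.

{\rm(b)} $a$ is normal in $C[d]$.
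\end{lemma}

\begin{proof}
(a) The element $x$ is a regular normal $\HH$-eigenvector of $F[X]$, so $\phi(r):=xrx^{-1}$ defines an automorphism of $F[X]$. The set $\fc:=\fp^s\fb a^{-1}$ is an ideal of $C$ with $\fc^*=C$. Since $z$ commutes with every graded ideal of $C$, Lemma \ref{cases} gives $\Pi^s=R\fp^sz^s$. Consequently,
$$
I:=\Pi^s(R\fb)=R\fp^s\fb z^s=R\fc x
$$
is a two-sided ideal of $R$.

From $\fc x\subseteq I\subseteq\fb R$, each left coefficient $e$ of $x$ satisfies $\fc e\fb^*\subseteq C$. Hence $e\in\fb^{**}=\fb$, and $x\in\fb R$. For $r\in R$ we have $\fc xr\subseteq I\subseteq Rx$, so $\fc\phi(r)\subseteq R$, and therefore $\phi(r)\in R$. Moreover $\phi(C)=C$, and $\phi(X)$ has degree one with leading coefficient $a\sig(a)^{-1}$. This is a unit of $C$, since $aC$ is $\sig$-stable. Thus $\phi(R)=R$.

(b) The map $\phi$ preserves $zF[X]$, and it induces $e\mapsto a\sig^s(e)a^{-1}$ on $F[X]/zF[X]=F$. By (a), this automorphism preserves $C[d]$. So does $\sig$, and hence so does conjugation by $a$.
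\end{proof}

\subsection{Carrying normal separation from $C$ to $R$}

\begin{definition}
A set of graded primes of an algebra $B$ is \emph{good} if $B/P$ is a maximal order for each member $P$, and $Q/P$ contains a nonzero homogeneous normal element of $B/P$ for all members $P\subsetneq Q$. The algebra $B$ is \emph{good} if the set of all its graded primes is good.
\end{definition}

\begin{theorem}\label{step}
Under the assumptions of \S{\rm\ref{basic}}, if $C$ is good, then the set of $\sig$-stable graded primes of $R$ is good.
\end{theorem}

\begin{proof}
Let $P$ be such a prime. By Lemma \ref{core}(c), we may factor out $P\cap C$. Then $C$ is a prime maximal order, and $P$ is $0$ or $\Pi$. Lemmas \ref{ore}--\ref{section} show that $R/P$ is a maximal order.

Let $Q\supsetneq P$ be another such prime, and set $w:=Q\cap C$. Suppose $w=0$, so that $P=0$ and $Q=\Pi$. In case (I), take the normal element $z$. In case (II), choose a nonzero homogeneous normal element $a\in\fp$. Then $s>0$ in Lemma \ref{element}, and $x\in zF[X]\cap R=Q$.

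Now suppose $w\ne0$, and choose a nonzero homogeneous normal element $a\in w$ of $C$. In case (I), $aC$ is $\de$-stable, so $a$ is normal in $R$; also $a\notin P$. In case (II) with $P=\Pi$, use Lemma \ref{element}(b). There remains case (II) with $P=0$, where we claim that $x\in Q$. This is clear if $\fb\subseteq w$. Otherwise, $\fp^s\fb\subseteq w$ forces $s>0$ and $\fp\subseteq w$. Since $w$ is $\de$-stable,
$$
x\in\Pi=P_\fp\subseteq P_w=wR\subseteq Q.
$$
This completes the proof.
\end{proof}

Taking $C=C_0$ at each stage recovers the normal $\HH$-separation of quantum nilpotent algebras proved in \cite{GLa}. In what follows, the freedom to localize is essential.

\section{Construction of the localization}\label{construction}

Let $A$ and $\bde=(\de_1,\dots,\de_n)$ be as in Theorem \ref{local}. Let $h_i\in\HH$ and $\al_i\in\Lambda$ be the data attached to $\de_i$.

\subsection{A tower of skew Laurent extensions}
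For $0\le k\le n$, let $T_k$ be the iterated skew Laurent extension of $A$ in variables $u_1,\dots,u_k$, where
$$
au_i=u_i(h_i\cdot a)\quad(a\in A),\qquad u_iu_l=h_i(\al_l)u_lu_i\quad(i<l),\qquad\deg u_i=-\al_i.
$$
This is a prime noetherian graded algebra. Let $\Gamma_k$ be the group of those automorphisms of $T_k$ which act on $A$ by an element of $\HH$ and multiply the $u_i$ by arbitrary nonzero scalars.

\begin{lemma}\label{extended}
Every graded ideal of $T_k$ has the form $IT_k$ for a graded ideal $I$ of $A$. In particular, it is $\Gamma_k$-stable.
\end{lemma}

\begin{proof}
The automorphisms $c\mapsto u_1^{-1}cu_1$ and $(h_1\cdot)$ agree on $A$ and on $u_2,\dots,u_k$. The first fixes $u_1$, and the second multiplies it by the non-root of unity $h_1(\al_1)^{-1}$. A graded ideal is stable under both, so it is homogeneous in $u_1$. It is therefore generated by its intersection with $A[u_2^{\pm1},\dots,u_k^{\pm1}]$. Repeat the argument in this subalgebra.
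\end{proof}

Define $\sig_k\in\Gamma_{k-1}$, and extend $\de_k$ to $T_{k-1}$, by
$$
\sig_k|_A=(h_k\cdot),\qquad\sig_k(u_i)=h_i(\al_k)u_i,\qquad\de_k(av)=\de_k(a)v
$$
for $a\in A$ and monomials $v$ in the $u_i^{\pm1}$. Since $h_i\cdot\de_k(a)=h_i(\al_k)\de_k(h_i\cdot a)$, the map $\de_k$ is a $\sig_k$-derivation. It is locally nilpotent, and $\de_k\sig_k=h_k(\al_k)^{-1}\sig_k\de_k$. By Lemma \ref{extended}, the algebra $C_0=T_{k-1}$ satisfies \S\ref{basic}. Lemma \ref{rho}(c), with $u=u_k$, now shows that
\begin{equation}\label{tower}
T_k\ \text{is a graded localization of}\ T_{k-1}[X;\sig_k,\de_k],\ \text{via}\ \rho.
\end{equation}

\begin{proposition}\label{Lk}
For $0\le k\le n$, there is a good, $\Gamma_k$-stable graded localization $L_k$ of $T_k$ such that

{\rm(a)} $pT_k$ survives in $L_k$ for each graded prime $p$ of $A$ with $(p:(\de_1,\dots,\de_k))=0$.

{\rm(b)} $L_k$ is obtained from a simple artinian algebra by finitely many skew polynomial extensions and Ore localizations.
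\end{proposition}

\begin{proof}
By the graded Goldie theorem \cite{GS}, inverting all homogeneous regular elements of $A$ gives a graded-simple, graded-artinian algebra $L_0$. This is a matrix ring over a graded division ring. As subgroups of $\Lambda$ are free, $L_0$ is an iterated skew Laurent extension of a simple artinian algebra. It is a maximal order by Lemma \ref{ore} and \S\ref{conv}(iii), and $0$ is its only graded prime. This settles $k=0$.

Given $L_{k-1}$, apply \S\ref{basic} with $C_0=T_{k-1}$ and $C=L_{k-1}$. By \eqref{tower}, both $R$ and $T_k$ are graded localizations of $R_0$. Let $L'$ be the subalgebra of $\Fract T_k$ which they generate, and let $L_k$ be generated by the algebras $\gamma(L')$ for $\gamma\in\Gamma_k$. By \S\ref{conv}(i),(ii), $L_k$ is a graded localization of $T_k$, of $L'$ and of $R$. It is $\Gamma_k$-stable, and (b) holds.

For a graded prime $p$ of $A$, the contraction of $pT_k$ to $R_0$ is $\rho^{-1}(pT_k)$. By Lemma \ref{core}, applied to $C_0$ itself, this is a $\sig_k$-stable graded prime of $R_0$, and it meets $C_0$ in $(p:\de_k)T_{k-1}$. In view of Lemma \ref{extended}, every graded prime of $L_k$ thus contracts to a $\sig_k$-stable graded prime of $R$. Theorem \ref{step} and \S\ref{conv}(iii) show that $L_k$ is good.

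Finally, let $p$ be as in (a). Then $((p:\de_k):(\de_1,\dots,\de_{k-1}))=0$, so $(p:\de_k)T_{k-1}$ survives in $C$. Hence $\rho^{-1}(pT_k)$ survives in $R$, and $pT_k$ survives in $L'$. Being $\Gamma_k$-stable, it survives in each $\gamma(L')$, and so in $L_k$.
\end{proof}

\subsection{Untwisting}\label{untwist}
An ideal of $A$ which is not graded need not extend to an ideal of $T_n$. We remedy this by a form of duality for crossed products. Let $\TT$ be the quantum torus on generators $v_1,\dots,v_n$, $Z_1,\dots,Z_r$ and $W_1,\dots,W_{n+r}$, with the following relations.
\begin{itemize}
\item The $v_i$ commute with each other as the $u_i$ do.
\item The $Z_i$ commute, and $Z^\mu v_i=h_i(\mu)v_iZ^\mu$ for $\mu\in\Lambda$.
\item $W_l$ $q$-commutes with the $l$-th element of the list $v_1,\dots,v_n,Z_1,\dots,Z_r$, and commutes with all other generators.
\end{itemize}
No nontrivial monomial is central, so $\TT$ is simple with center $\KK$ \cite[Proposition 1.3]{MP}. Thus $I\mapsto I\otimes\TT$ is a bijection from the ideals of $A$ onto those of $A\otimes\TT$, which preserves products and primeness.

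Embed $T_n$ in $A\otimes\TT$ by $u_i\mapsto1\otimes v_i$ and $a\mapsto a\otimes Z^{\deg a}$ for homogeneous $a\in A$. Then $A\otimes\TT$ is an iterated skew Laurent extension $T_n[Z^{\pm1},W^{\pm1}]$, in which each new variable acts on $T_n$ by an element of $\Gamma_n$. Give the new variables degree zero, and define
$$
L:=L_n[Z^{\pm1},W^{\pm1}].
$$
This is the graded localization of $A\otimes\TT$ at the $\Gamma_n$-stable set $S$ of those homogeneous elements of $T_n$ which are invertible in $L_n$.

\section{Proofs of the main theorems}\label{proofs}

We first deal with the homological conditions. Over an Auslander-regular ring $B$, the grade of an extension of finitely generated modules is the smaller of the two grades. Moreover, a finitely generated module $N$ whose nonzero submodules all have grade $i$ embeds in $\Ext^i_B(\Ext^i_B(N,B),B)$ \cite{Bj}.

\begin{lemma}\label{homol}
The class of noetherian, Auslander-regular, grade-symmetric algebras is closed under skew polynomial extensions and under localization at Ore sets of regular elements.
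\end{lemma}

\begin{proof}
Let $B$ be in the class. The ring $B[X;\sig,\de]$ is Auslander-regular by \cite[Theorem 4.2]{Eks}. Filter it by degree, so that the associated graded ring is $B[X;\sig]$. Grades are unchanged on passing to associated graded modules for good filtrations \cite{Bj,LvO}. For ideals $I\supseteq I'$, we have
$$
\gr(I/I')=\bigoplus_{i\ge0}(I_i/I'_i)X^i,
$$
where $(I_i)$ and $(I'_i)$ are ascending chains of ideals of $B$. From some index $m$ on, these are constant and $\sig$-stable. The part in degrees $\ge m$ is, on either side, induced from a twist of $I_m/I'_m$, and so has grade $j_B(I_m/I'_m)$. Each earlier layer is killed by $X$, and has grade $j_B(I_i/I'_i)+1$ on either side by Rees' Lemma. Hence the left and right grades of $I/I'$ agree.

A localization $BS^{-1}$ is Auslander-regular because $\Ext$ commutes with localization. Each of its ideal factors is the localization, on both sides, of an ideal factor $N$ of $B$. The largest right submodule $N_i$ of $N$ with grade at least $i$ is a subbimodule. By grade-symmetry, it is also the largest such left submodule. The localization of $N_i/N_{i+1}$ is an ideal factor of $BS^{-1}$. If nonzero, it has grade exactly $i$ on each side, by the embedding recalled above. So the two grades of $NS^{-1}$ agree.
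\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $\TT$, $S$ and $L$ from \S\ref{untwist}. Part (d) follows from Proposition \ref{Lk}(b) and Lemma \ref{homol}.

(a) Let $P\in\Omega$ and $p:=(P:\HH)$. An element of $S$ lying in $P\otimes\TT$ is homogeneous, so it lies in $(p\otimes\TT)\cap T_n=pT_n$. This is excluded by Proposition \ref{Lk}(a).

(b) The graded primes of $L$ are the ideals $pL$, where $p$ is a graded prime of $A$ and $pT_n$ survives in $L_n$. The quotient $L/pL$ is an iterated skew Laurent extension of the maximal order $L_n/pL_n$. Apply Lemma \ref{ore} and \S\ref{conv}(iii).

(c) A homogeneous normal element of $L_n/pL_n$ generates a graded ideal, which is $\Gamma_n$-stable by Lemma \ref{extended}. So it remains normal in $L/pL$, and $L$ is good. Normal separation now follows by the argument of \cite[Theorem 5.3]{G2}, which we recall.

Let $P\subsetneq Q$ be primes of $L$, and factor out $(P:\HH)$. If $(Q:\HH)\ne0$, it contains a nonzero homogeneous normal element, and this is not in $P$. Otherwise, invert all nonzero homogeneous normal elements. The resulting algebra $L^\circ$ is graded-simple, so its ideals are centrally generated \cite[Chapter II.3]{BG}. Choose a central element $c\in QL^\circ\setminus PL^\circ$ and a nonzero homogeneous normal element $x$ with $xc\in L$. Then $xc$ is normal and lies in $Q\setminus P$.
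\end{proof}

\begin{proposition}\label{omega}
In the setting of Theorem {\rm\ref{local}}, let $P\subsetneq Q$ be primes of $A$ with $Q\in\Omega$. Then all saturated chains from $P$ to $Q$ have the same finite length, and $\GK(A/P)=\GK(A/Q)+\height(Q/P)$.
\end{proposition}

\begin{proof}
Yekutieli and Zhang proved that a noetherian algebra with normal separation is catenary if it has an Auslander dualizing complex whose canonical dimension agrees on the two sides of each ideal factor \cite[Theorem 2.23]{YZ}. No affineness is required. By Theorem \ref{local}(c),(d), this applies to $L$, with $L$ itself as dualizing complex and $-j$ as canonical dimension. Chains of primes in $L$ have bounded length, since the grades of the quotients strictly increase along them. The set $\Omega$ is closed under passing to smaller primes. So Theorem \ref{local}(a) identifies the poset of primes of $A$ below $Q$ with the poset of primes of $L$ below $QL$. This proves the first assertion.

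For the formula, we descend from $Q$ to $0$ by steps of two kinds. Given a prime $I$ and a coordinate $\pi:\Lambda\to\Zset$, let $I'$ be the largest $\pi$-graded ideal in $I$. It is prime, and $a\mapsto(a+I)y^{\pi(\deg a)}$ embeds $A/I'$ in $(A/I)[y^{\pm1}]$. Given a graded prime $I$, let $I':=(I:\de_k)$. It is prime by Lemma \ref{core}(a), and $\rho_I$ embeds $A/I'$ in $(A/I)[u]$, where $u$ acts by the locally finite automorphism $(h_k\cdot)$. In both cases,
$$
\GK(A/I')\le\GK(A/I)+1.
$$
Equality holds if $I'\ne I$, since passing to a proper quotient of a prime noetherian algebra lowers GK-dimension by at least one \cite[Proposition 3.15]{KL}.

Now $r$ steps of the first kind lead from $Q$ to $(Q:\HH)$, and $n$ steps of the second kind lead on to $0$. If $\GK(A/Q)$ is infinite, the formula is trivial. If it is finite, then deleting repetitions leaves a chain in which each step changes GK-dimension by exactly one. Such a chain is saturated, so $\height(Q)=\GK(A)-\GK(A/Q)$ by the first assertion. The same holds for $P$, and $\height(Q/P)=\height(Q)-\height(P)$.
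\end{proof}

To apply this to $U$, we need a well known consequence of Demazure's argument. Let $s_{i_1}\cdots s_{i_N}$ be a reduced expression for the longest element $w_0$ of the Weyl group.

\begin{lemma}\label{span}
$U^-=\KK[F_{i_1}]\cdots\KK[F_{i_N}]$ and $U^+=\KK[E_{i_1}]\cdots\KK[E_{i_N}]$.
\end{lemma}

\begin{proof}
For a dominant weight $\la$, let $V$ be the quotient of the Verma module $U^-v_\la$ by $\sum_iU^-F_i^{\langle\la,\al_i^\vee\rangle+1}v_\la$, where the $\al_i^\vee$ are the simple coroots. It is finite dimensional \cite[5.9]{Jan}. By descending induction on $k$, the subspace $V_k:=\KK[F_{i_k}]\cdots\KK[F_{i_N}]v_\la$ is stable under $U^0U^+$. It is also stable under $F_{i_k}$, so its set of weights is $s_{i_k}$-invariant. Hence $V_1$ contains a nonzero vector $v$ of the lowest weight $w_0\la$. Then $U^+v$ is a $U$-submodule, so it has the weight $\la$, and therefore $V_1=V$. Each weight space of $U^-$ maps injectively to $V$ when $\la$ is large. This proves the first equality, and the second is symmetric.
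\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
Grade $A$ by the weight lattice. The operators $E_i$ and $K_iF_i$ are locally nilpotent $K_i$-derivations of $A$, and they are admissible, with $h(\al)=q_i^{\pm2}$. On each weight space, $K_iF_i$ is a nonzero multiple of $F_i$. Set
$$
\bde:=(E_{i_N},\dots,E_{i_1},K_{i_N}F_{i_N},\dots,K_{i_1}F_{i_1}).
$$
By Lemma \ref{span} and the triangular decomposition, $(I:\bde)=\{a\in A\mid Ua\subseteq I\}$ for every graded ideal $I$. As $U$-stable ideals are graded, $J:=(Q:U)$ equals $((Q:\HH):\bde)$. It is prime by Lemma \ref{core}(a), and it lies in $P$ by hypothesis. Now apply Proposition \ref{omega} to $A/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
By the preceding proof, $A$ is prime and $\Omega=\Spec A$. Part (a) follows from Theorem \ref{strata}. For the other parts, fix a prime $P$ and put $\overline A:=A/P$, $B:=\overline A\otimes\TT$ and $\overline L:=L/PL=BS^{-1}$. By Theorem \ref{local}(a),
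\begin{equation}\label{unit}
\text{no proper ideal of $B$ meets the image of $S$.}
\end{equation}

(b) Let $P$ be graded, let $I$ be a nonzero ideal of $\overline A$, and set $O:=\{y\in\Fract\overline A\mid yI\subseteq I\}$. Then $O\subseteq\overline Ac^{-1}$ for any regular $c\in I$, so $O\otimes\TT$ is a $B$-bimodule which is finitely generated on the left. It lies in $\overline L$, because $\overline L$ is a maximal order. Hence the ideal $\{b\in B\mid(O\otimes\TT)b\subseteq B\}$ meets $S$, and $O=\overline A$ by \eqref{unit}. The other side is symmetric.

(c) Choose a nonzero normal element $x$ of $\overline L$ in $QL/PL$. Then $I':=x\overline L\cap B$ equals $I\otimes\TT$ for a nonzero ideal $I\subseteq Q/P$. There are $s,s'\in S$ with $sx^{-1}I'\subseteq B$ and $xs'\in I'$. So the trace ideal of the right $B$-module $I'$ contains $ss'$, and equals $B$ by \eqref{unit}. This trace ideal is obtained from that of $I$ by tensoring with $\TT$. Thus $\{y\in\Fract\overline A\mid yI\subseteq\overline A\}\,I=\overline A$. Together with the symmetric statement, this shows that $I$ is invertible. Invertible ideals have the Artin--Rees property \cite[\S4.2]{MR}, and a noetherian ring whose primes are separated by such ideals satisfies the strong second layer condition \cite[Chapter 13]{GW}.
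\end{proof}

The relations of $U$ entered only through Lemma \ref{span}. In finite GK-dimension they are not needed, so the result extends, for instance, to integrable actions of quantum Kac--Moody algebras.

\begin{corollary}
Let $A$ be a noetherian $\Lambda$-graded algebra of finite GK-dimension, and let $\mathcal D$ be any set of admissible derivations of $A$. The conclusions of Theorem {\rm\ref{strata}} hold for any primes $P\subsetneq Q$ which contain the same $\mathcal D$-stable graded ideals.
\end{corollary}

\begin{proof}
Starting from $p=(Q:\HH)$, replace $p$ by $(p:\de)$ as long as some $\de\in\mathcal D$ fails to stabilize $p$. This descending chain of primes stops, since $\GK(A)<\infty$. Its last term is a $\mathcal D$-stable graded prime $J=((Q:\HH):\bde)$, and $J\subseteq P$. Apply Proposition \ref{omega} to $A/J$.
\end{proof}

\begin{question}
Can the invertible ideals in Theorem \ref{homog}(c) be chosen principal when $A$ is a quantum homogeneous space? That is, does $\Spec A$ itself have normal separation?
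\end{question}

\begin{thebibliography}{99}

\bibitem{Ber} A. Berenstein, \emph{Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{Bj} J.-E. Bj\"ork, \emph{The Auslander condition on Noetherian rings}, in Lecture Notes in Math. 1404, Springer (1989), pp. 137--173.

\bibitem{Bri} M. Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001), 263--299.

\bibitem{BG} K.A. Brown and K.R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser (2002).

\bibitem{Ca1} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem{Ca2} G. Cauchon, \emph{Spectre premier de $O_q(M_n(k))$. Image canonique et s\'eparation normale}, J. Algebra \textbf{260} (2003), 519--569.

\bibitem{Eb} E. Ebrahim, \emph{The prime spectrum and representation theory of the $2\times2$ reflection equation algebra}, arXiv:1801.05369.

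\bibitem{Eks} E.K. Ekstr\"om, \emph{The Auslander condition on graded and filtered Noetherian rings}, in Lecture Notes in Math. 1404, Springer (1989), pp. 220--245.

\bibitem{G1} K.R. Goodearl, \emph{Prime ideals in skew polynomial rings and quantized Weyl algebras}, J. Algebra \textbf{150} (1992), 324--377.

\bibitem{G2} K.R. Goodearl, \emph{Prime spectra of quantized coordinate rings}, in Interactions between Ring Theory and Representations of Algebras (Murcia 1998), Dekker (2000), pp. 205--237.

\bibitem{GLa} K.R. Goodearl and S. Launois, \emph{Catenarity in quantum nilpotent algebras}, arXiv:2008.01423.

\bibitem{GLen} K.R. Goodearl and T.H. Lenagan, \emph{Catenarity in quantum algebras}, J. Pure Appl. Algebra \textbf{111} (1996), 123--142.

\bibitem{GLet} K.R. Goodearl and E.S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

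\bibitem{GS} K.R. Goodearl and J.T. Stafford, \emph{The graded version of Goldie's theorem}, Contemp. Math. \textbf{259} (2000), 237--240.

\bibitem{GW} K.R. Goodearl and R.B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge Univ. Press (2004).

\bibitem{GZ} K.R. Goodearl and J.J. Zhang, \emph{Homological properties of quantized coordinate rings of semisimple groups}, Proc. London Math. Soc. (3) \textbf{94} (2007), 647--671.

\bibitem{Jan} J.C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc. (1996).

\bibitem{KL} G.R. Krause and T.H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised ed., Amer. Math. Soc. (2000).

\bibitem{LLR} S. Launois, T.H. Lenagan, and L. Rigal, \emph{Quantum unique factorisation domains}, J. London Math. Soc. (2) \textbf{74} (2006), 321--340.

\bibitem{LLR2} S. Launois, T.H. Lenagan, and L. Rigal, \emph{Prime ideals in the quantum grassmannian}, Selecta Math. (N.S.) \textbf{13} (2008), 697--725.

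\bibitem{LvO} H. Li and F. Van Oystaeyen, \emph{Zariskian Filtrations}, Kluwer (1996).

\bibitem{Lor} M. Lorenz, \emph{Algebraic group actions on noncommutative spectra}, arXiv:0809.5205.

\bibitem{LNY} M. Lorenz, B. Nguyen, and R. Yammine, \emph{Actions of cocommutative Hopf algebras}, arXiv:1907.06958.

\bibitem{MaRa} G. Maury and J. Raynaud, \emph{Ordres Maximaux au Sens de K. Asano}, Lecture Notes in Math. 808, Springer (1980).

\bibitem{MP} J.C. McConnell and J.J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.

\bibitem{MR} J.C. McConnell and J.C. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., Amer. Math. Soc. (2001).

\bibitem{MS} E.F. M\"uller and H.-J. Schneider, \emph{Quantum homogeneous spaces with faithfully flat module structures}, Israel J. Math. \textbf{111} (1999), 157--190.

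\bibitem{Yak1} M. Yakimov, \emph{A proof of the Goodearl--Lenagan polynormality conjecture}, Int. Math. Res. Notices (2013), no. 9, 2097--2132.

\bibitem{Yak2} M. Yakimov, \emph{On the spectra of quantum groups}, Memoirs Amer. Math. Soc. \textbf{229} (2014), No. 1078.

\bibitem{YZ} A. Yekutieli and J.J. Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

\end{thebibliography}
\end{document}
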